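\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Knotted zeros by polynomial interpolation]{Knotted zeros in the
eigenfunctions of the harmonic oscillator by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Enciso, Hartley and
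Peralta-Salas that every finite link in $\RR^3$ appears, in a structurally
stable way, in the nodal set of an eigenfunction of the harmonic oscillator.
The link is placed along a coordinate axis, where the problem reduces to
interpolation and approximation by polynomials in one variable. The same
argument applies to the Coulomb potential.
\end{abstract}

\maketitle

\section{Introduction}

Berry~\cite{Be01} found bound states of the hydrogen atom that vanish on a
trefoil knot or on a Hopf link. He conjectured that knotted zeros also occur
for the harmonic oscillator, and asked whether the stationary states of a
quantum system can exhibit more complicated linking. In physical terms these
curves are the dislocations of the wave function, around which its phase
winds. They have been studied in optics as well, both in theory and in the
laboratory~\cite{BD01,De03,De10}.

Enciso, Hartley and Peralta-Salas~\cite{EHP} settled Berry's questions with
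the theorem below, and the purpose of this note is to give a simpler proof of
it. A \emph{finite link} is a smooth closed one-dimensional submanifold
of~$\RR^3$. A link in the nodal set of~$\psi$ is \emph{structurally stable} if
every function that is $C^1$-close enough to~$\psi$ near the link has a union
of nodal components which is the image of the link under a diffeomorphism
of~$\RR^3$.

\begin{theorem}\label{T.main}
Given a finite link $L\subset\RR^3$ and any large enough integer~$N$, there
are a complex-valued eigenfunction~$\psi$ of the harmonic oscillator with
eigenvalue $2N+3$ and a diffeomorphism~$\Phi$ of~$\RR^3$ such that $\Phi(L)$
is a structurally stable union of connected components of~$\psi^{-1}(0)$.
\end{theorem}

Here an eigenfunction with eigenvalue~$\la$ is a nonzero solution
$\psi\in L^2(\RR^3)$ of
\begin{equation}\label{harm}
-\De\psi+|x|^2\psi=\la\psi\,.
\end{equation}
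Throughout, we identify $\RR^3$ with $\CC\times\RR$ by writing $w:=x_1+ix_2$
and $z:=x_3$.

The proof in~\cite{EHP} passes through the Helmholtz equation. A solution
vanishing on the link is first obtained locally from the Cauchy--Kowalewski
theorem. It is made global by a Runge-type argument, which uses Green's
functions, the Hahn--Banach theorem and elliptic estimates. Finally, it is
compared with eigenfunctions by means of Hilb's asymptotics for the Laguerre
polynomials.

None of these tools is needed if one fixes the energy and magnifies only the
two directions transverse to the $z$-axis. In the variable
$\tilde w:=w/\ep$, Eq.~\eqref{harm} becomes
\[
\De_{\tilde w}\psi=\ep^2\big(-\pd_z^2+z^2+\ep^2|\tilde w|^2-\la\big)\psi\,.
\]
The formal limit as $\ep\to0$ asks for a harmonic function on each horizontal
plane and imposes no relation between different planes. This suggests using,
as a model for~$\psi$, real and imaginary parts of polynomials in~$w$ whose
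coefficients are arbitrary functions of~$z$. A link in general position meets
each horizontal plane in finitely many points, so a suitable model can be
written down by interpolation. The Weierstrass theorem is then enough to
approximate it by rescaled eigenfunctions.

We keep from~\cite{EHP} the plan of building a stable model and approximating
it in the $C^1$ norm inside a single, highly degenerate eigenspace. Encoding a
braid by the roots of a family of polynomials, and shrinking it transversally,
are known devices; see~\cite{De10} and Bode and Dennis~\cite{BoD}, who used
them to realize every link as the zero set of a polynomial restricted to the
three-sphere. Superpositions of cylindrical waves were used to produce special
knots and braids in~\cite{BD01,De03}. What seems to be new is the use of the
above limit for this problem, together with the interpolation
formula~\eqref{q}, which closes up the braid while keeping the model harmonic
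in~$w$.

Section~\ref{S.main} deduces Theorem~\ref{T.main} from an approximation lemma
and from the existence of the model, which are established in
Sections~\ref{S.approx} and~\ref{S.model}. In Section~\ref{S.remark} we
observe that the argument also yields the corresponding theorem for the
hydrogen atom~\cite{EHP2}. We do not treat the higher-dimensional variant
of~\cite[Section~5]{EHP}.

\section{Proof of Theorem~\ref{T.main}}\label{S.main}

Let $\cP_N$ be the space of complex-valued polynomials $P$ on $\RR^3$ such that
\[
\De P-2x\cdot\nabla P+2NP=0\,.
\]
This equation says that $e^{-|x|^2/2}P$ solves~\eqref{harm} with $\la=2N+3$.
Since it has real coefficients, $\cP_N$ contains the real and imaginary parts
of its elements. We will use the solutions given by separation of variables in
cylindrical coordinates,
\begin{equation}\label{basis}
P_{jkm}:=w^j\,\ell_{jk}(|w|^2)\,H_m(z)\in\cP_{j+2k+m}\,,\qquad j,k,m\geq0\,.
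\end{equation}
Here $H_m$ is the Hermite polynomial, which has degree~$m$ and the parity
of~$m$, and $\ell_{jk}$ is the Laguerre polynomial $L_k^j$, of degree~$k$,
normalized by $\ell_{jk}(0)=1$. One checks~\eqref{basis} at once from their
differential equations
\[
H_m''-2zH_m'+2mH_m=0\,,\qquad
s\,\ell_{jk}''+(j+1-s)\,\ell_{jk}'+k\,\ell_{jk}=0\,.
\]

By a \emph{$w$-polynomial} we mean a finite sum $\sum_{j\geq0}a_j(z)\,w^j$
with smooth coefficients $a_j:\RR\to\CC$. The first lemma, proved in
Section~\ref{S.approx}, says that in the upper half-space all these functions
can be approximated by rescaled elements of~$\cP_N$.

\begin{lemma}\label{L.approx}
Let $f$ be a $w$-polynomial, $K$ a compact subset of $\{z>0\}$ and $\de>0$.
For each large enough~$N$ there is a family $P_\ep\in\cP_N$ such that
\[
\|P_\ep(\ep w,z)-f(w,z)\|_{C^1(K)}<\de
\]
for all sufficiently small $\ep>0$.
\end{lemma}

We call a link \emph{regular} for a complex-valued function~$F$ if, at each of
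its points, $F$ vanishes and $dF$ has real rank~$2$. The second lemma, proved
in Section~\ref{S.model}, provides the model.

\begin{lemma}\label{L.model}
For any finite link~$L$ there are $w$-polynomials $p,q$ and a
diffeomorphism~$\Phi_1$ of~$\RR^3$ such that $\Phi_1(L)$ lies in $\{z>0\}$ and
is regular for
\[
F:=\Real p+i\Imag q\,.
\]
\end{lemma}

We also need the standard fact that regular links persist under perturbations.
We include its proof for completeness.

\begin{lemma}\label{L.stable}
Let $L$ be regular for a smooth function~$F$, and let $K$ be a compact
neighborhood of~$L$. There is $\de>0$ with the following property. If $G$ is
of class~$C^1$ and $\|G-F\|_{C^1(K)}<\de$, then there is a
diffeomorphism~$\Phi$ of~$\RR^3$, as smooth as~$G$ and equal to the identity
outside~$K$, such that $\Phi(L)$ is regular for~$G$ and is a union of
connected components of~$G^{-1}(0)$. If $G=F$, one can take $\Phi$ to be the
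identity.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of a tubular neighborhood onto~$L$. The map
$(\pi,F)$ is injective on~$L$ and has invertible differential there. It
therefore identifies a neighborhood $T\subset K$ of~$L$ with $L\times D$,
where $D\subset\CC$ is a closed disk centered at~$0$. In these coordinates,
$F(s,\zeta)=\zeta$.

For small~$\de$ and each $s\in L$, the map $\zeta\mapsto\zeta-G(s,\zeta)$ is a
contraction of~$D$ into its interior. Hence $G(s,\cdot)$ has exactly one zero
$h(s)=O(\de)$ in~$D$. This zero is nondegenerate, so $h$ is as smooth as~$G$
and the graph of~$h$ is regular for~$G$. The graph equals $G^{-1}(0)\cap T$
and lies in the interior of~$T$, so it is open and closed in~$G^{-1}(0)$. Fix
a smooth real function~$\chi$ supported in the interior of~$D$ with
$\chi(0)=1$. For small~$\de$, the map
$(s,\zeta)\mapsto(s,\zeta+\chi(\zeta)h(s))$ extends by the identity to a
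diffeomorphism of~$\RR^3$, and it sends~$L$ to the graph of~$h$.
\end{proof}

To prove the theorem, take $p$, $q$, $F$ and $\Phi_1$ from
Lemma~\ref{L.model}. Choose a compact neighborhood $K\subset\{z>0\}$
of~$\Phi_1(L)$, and let $\de$ be the number that Lemma~\ref{L.stable}
associates with~$F$, $\Phi_1(L)$ and~$K$. For each large~$N$,
Lemma~\ref{L.approx} gives $\ep>0$ and $P,Q\in\cP_N$ such that, with
$\Phi_3(w,z):=(\ep w,z)$,
\[
\|P\circ\Phi_3-p\|_{C^1(K)}<\tfrac\de2\,,\qquad
\|Q\circ\Phi_3-q\|_{C^1(K)}<\tfrac\de2\,.
\]
Then $R:=\Real P+i\Imag Q$ belongs to~$\cP_N$ and satisfies
$\|R\circ\Phi_3-F\|_{C^1(K)}<\de$. By Lemma~\ref{L.stable}, there is a smooth
diffeomorphism~$\Phi_2$ such that $\Phi_2(\Phi_1(L))$ is regular for
$R\circ\Phi_3$. Set
\[
\Phi:=\Phi_3\circ\Phi_2\circ\Phi_1\,,\qquad \psi:=e^{-|x|^2/2}R\,.
\]
The link $\Phi(L)$ is regular for~$R$, and hence for~$\psi$, because the
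Gaussian factor is positive. In particular $\psi\not\equiv0$, so $\psi$ is an
eigenfunction with eigenvalue $2N+3$. Lemma~\ref{L.stable}, now applied
to~$\psi$, shows that $\Phi(L)$ is a union of connected components
of~$\psi^{-1}(0)$ and that it is structurally stable. This proves
Theorem~\ref{T.main}.

\begin{remark}
The link obtained in~\cite{EHP} lies in a ball of radius $O(\la^{-1/2})$. Here
it lies in a thin tube around the $z$-axis, and its height stays of order one
as $N\to\infty$.
\end{remark}

\section{Proof of Lemma~\ref{L.approx}}\label{S.approx}

By linearity we may assume that $f=a(z)\,w^j$. Let $I\subset(0,\infty)$ be a
compact interval with $K\subset\CC\times I$. For $\nu\in\{0,1\}$, the function
$t^{-\nu/2}a(\sqrt t)$ is smooth on $\{z^2:z\in I\}$. By the Weierstrass
theorem, applied to its derivative, it is a $C^1$ limit of polynomials~$B(t)$
there. Thus $a$ is a limit in $C^1(I)$ of polynomials $z^\nu B(z^2)$, and we
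can fix an even polynomial~$b_0$ and an odd polynomial~$b_1$ with
\begin{equation}\label{weier}
\|b_\nu(z)\,w^j-f\|_{C^1(K)}<\de\,,\qquad \nu=0,1\,.
\end{equation}

Let $N\geq j+\max(\deg b_0,\deg b_1)$, and choose $\nu\equiv N-j\pmod2$. The
expansion $b_\nu=\sum_m c_mH_m$ involves only indices $m\leq N-j$ with
$m\equiv N-j\pmod 2$, so that $k_m:=(N-j-m)/2$ is a nonnegative integer.
By~\eqref{basis},
\[
P_\ep:=\ep^{-j}\sum_m c_m\,P_{jk_mm}
\]
belongs to~$\cP_N$, and
\[
P_\ep(\ep w,z)=w^j\sum_m c_m\,\ell_{jk_m}(\ep^2|w|^2)\,H_m(z)\,.
\]
The right-hand side is a polynomial in $(\ep,x)$ that equals $b_\nu(z)\,w^j$
when $\ep=0$. It therefore converges to $b_\nu(z)\,w^j$ in $C^1(K)$ as
$\ep\to0$, and the lemma follows from~\eqref{weier}.

\section{Proof of Lemma~\ref{L.model}}\label{S.model}

Let $O_n$ be the union of the $n$ unit circles
\[
\{(w,z): w\in\RR\,,\ (w-3k)^2+z^2=1\}\,,\qquad k=1,\dots,n\,.
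\]
We use the classical fact that every link is a plat~\cite[Chapter~5]{Bi}:
after an ambient isotopy, and for some~$n$, the link~$L$ coincides with~$O_n$
in the region $|z|\geq\frac14$ and is transverse to the planes $z=c$ for
$|c|<1$. (One makes $z|_L$ a Morse function, pulls its maxima up and its minima
down, and lines up the resulting arcs.) Then $L$ consists of the $2n$ points
$(3k,\pm1)$ and of $2n$ disjoint smooth strands
\[
w=w_\al(z)\,,\qquad |z|<1\,,\qquad \al=1,\dots,2n\,.
\]

Orient~$L$, and put $\si_\al:=1$ if the strand~$w_\al$ runs upwards and
$\si_\al:=-1$ otherwise. We may assume that each of the $2n$ arcs of
$L\cap\{|z|\geq\frac12\}$ runs upwards on its right half, where $w>3k$.
Indeed, an arc with the opposite orientation can be rotated by~$\pi$ about its
vertical axis, with the angle of rotation decreasing to zero as $|z|$ goes
from~$\frac12$ to~$\frac14$. This isotopy preserves heights and only inserts a
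half twist between two adjacent strands. Consequently,
\begin{equation}\label{ends}
w_\al(z)=3k+\si_\al\sqrt{1-z^2}\qquad\text{for }\tfrac12\leq|z|<1\,,
\end{equation}
where $k$ depends on~$\al$ and on the sign of~$z$.

We first define $p$ and $q$ for $|z|<1$, using a prime to denote~$\pd_w$. Let
\[
p(w,z):=\prod_{\al=1}^{2n}\big(w-w_\al(z)\big)\,.
\]
The roots of $p(\cdot,z)$ are simple, so $p'\neq0$ on the strands. Let
$q(\cdot,z)$ be the polynomial of degree less than~$4n$ such that, for
all~$\al$,
\begin{equation}\label{q}
q=\Real w\quad\text{and}\quad q'=\si_\al\,\frac{p'}{|p'|}
\qquad\text{at } w=w_\al(z)\,.
\end{equation}
This is a square linear system for the $4n$ coefficients of~$q$. It is
invertible, because a nonzero polynomial of degree less than~$4n$ cannot have
$2n$ double roots. By Cramer's rule, the coefficients depend smoothly on~$z$.

We claim that for $\frac12\leq|z|<1$ one has
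\begin{equation}\label{pq}
p=\prod_{k=1}^n\big((w-3k)^2+z^2-1\big)\,,\qquad q=w\,.
\end{equation}
The first formula follows from~\eqref{ends}. At the root~\eqref{ends}, the
$k$th factor of this product has derivative $2\si_\al\sqrt{1-z^2}$ and the
other factors are positive, so $p'/|p'|=\si_\al$. Since $w_\al(z)$ is real,
the conditions~\eqref{q} read $q=w$ and $q'=1$ at each root, and the second
formula follows by uniqueness. Using~\eqref{pq} as the definition for
$|z|\geq1$, we thus extend $p$ and~$q$ to $w$-polynomials on all of~$\RR^3$.

On~$L$ we have $p=0$ and $q$ is real, so $F=\Real p+i\Imag q$ vanishes there.
On the strand~$w_\al$, the Cauchy--Riemann equations and~\eqref{q} give
\[
\det\frac{\pd(\Real p,\Imag q)}{\pd(x_1,x_2)}
=\Real\big(p'\,\overline{q'}\big)=\si_\al\,|p'|\neq0\,.
\]
At the remaining points $(3k,\pm1)$, Eq.~\eqref{pq} gives
\[
\pd_{x_2}F=i\,,\qquad
\pd_zF=\pm2\prod_{l\neq k}(3k-3l)^2\in\RR\setminus\{0\}\,.
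\]
Hence $dF$ has rank~$2$ at every point of~$L$. The translation
$z\mapsto z+2$ preserves the class of $w$-polynomials and moves the link
into~$\{z>0\}$, which completes the proof.

\section{A remark about the Coulomb potential}\label{S.remark}

The harmonic oscillator entered the argument only through
Lemma~\ref{L.approx}. As a consequence, we also recover the following theorem
of Enciso, Hartley and Peralta-Salas~\cite{EHP2}, whose original proof required
a separate Runge theorem and another asymptotic analysis. We write $r:=|x|$.

\begin{theorem}
Given a finite link $L\subset\RR^3$ and any large enough integer~$N$, there
are a complex-valued solution $\psi\in H^1(\RR^3)$ of
\begin{equation}\label{coulomb}
-\De\psi-\frac2r\,\psi=-\frac1{N^2}\,\psi
\end{equation}
and a diffeomorphism~$\Phi$ of~$\RR^3$ such that $\Phi(L)$ is a structurally
stable union of connected components of~$\psi^{-1}(0)$.
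\end{theorem}

\begin{proof}
Redefine $\cP_N$ as the space of functions~$P$ such that $e^{-r/N}P$ is an
$H^1$ solution of~\eqref{coulomb}. It is again closed under taking real and
imaginary parts. By separation of variables in parabolic
coordinates~\cite[\S37]{LL}, it contains the functions
\[
P_{jk}:=w^j\,\ell_{jk}\Big(\frac{r+z}N\Big)\,
\ell_{j,N-1-j-k}\Big(\frac{r-z}N\Big)\,,\qquad j,k\geq0\,,\quad j+k<N\,.
\]
Let $K\subset\{z>0\}$ be compact. As $\ep\to0$, the function
$(\ep^2|w|^2+z^2)^{1/2}$ tends to~$z$ in $C^1(K)$, so
\[
\ep^{-j}P_{jk}(\ep w,z)\to w^j\,\ell_{jk}(2z/N)\qquad\text{in }C^1(K)\,.
\]
Since $\ell_{jk}$ has degree~$k$, these limits span all the functions
$b(z)\,w^j$ with $b$ a polynomial of degree less than $N-j$. The Weierstrass
theorem then shows that Lemma~\ref{L.approx} holds for the new spaces~$\cP_N$.
The argument of Section~\ref{S.main} now applies with $e^{-r/N}$ in place of
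the Gaussian. The lack of smoothness at the origin is harmless, since the
proof of Lemma~\ref{L.stable} uses the functions only near the link.
\end{proof}

\end{document}
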